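\documentclass{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\e}{\epsilon}
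\newcommand{\bR}{\overline{\R}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\tR}{\widetilde{\R}}
\newcommand{\tK}{\widetilde{\cK}}
\newcommand{\bX}{\overline{X}}
\newcommand{\Balm}{B_{\rm alm}\Gamma}
\newcommand{\BGF}{B_{\rm GF}\Gamma}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Realizing differentiable cohomology by almost structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for almost (i.e.\ formally integrable) Haefliger structures, Gelfand--Fuchs theory is exact up to one unit of codimension. More precisely, the natural map from $B\Gamma^q$ to the classifying space of almost $\Gamma^{q+1}$-structures factors through the real homotopy type of the Gelfand--Fuchs complex. This holds for every $q$ and in all degrees. Hence all the rigid classes of codimension $q$ are linearly independent on almost $\Gamma^{q+1}$-structures, and the framed ones take arbitrary real values on spheres. We also obtain an existence theorem with no torsion obstructions, and a completeness theorem for the Gelfand--Fuchs invariants. The main tool is a van Est theorem for discrete chains of polynomial size. The injectivity problem for genuine foliations is not settled.
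\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Any theory of characteristic classes raises two questions: whether the classes are non-zero, and whether they capture everything. For foliations of codimension $q$, the classes of \cite{BH,BR} are parametrized by Haefliger's differentiable cohomology $H^*_{\rm diff}(\Gamma^q)\cong H^*(\fa_q,O_q)$ \cite{H3}. The first question then asks whether
\[ \kappa^{\rm univ}: H^*_{\rm diff}(\Gamma^q)\to H^*(B\Gamma^q;\R)\]
is injective. A proof was announced in \cite{F1}, but the problem is open; see \cite[Remark 6.4]{AC}. The literature contains:
\begin{itemize}
\item large independent families of classes, detected on locally homogeneous foliations and their deformations \cite{Th,KT,He};
\item much less about the {\bf rigid} classes, those which extend to codimension $q+1$. The examples in \cite{Hu} are Pontryagin classes and, for framed foliations, classes built from these and their transgressions;
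\item complete answers when only continuous cochains are allowed \cite{BSz,Na}. Such results do not produce cycles.
\end{itemize}
The second question has no known answer in all degrees, even for $q=1$. The closest result in spirit is Tsuboi's characterization of the Godbillon--Vey invariant, in which the class of foliations is enlarged and limits are allowed \cite{Ts2}.

Accornero and Crainic \cite{AC} observed that the characteristic map depends only on the underlying {\it almost} structure, i.e.\ on a flat connection with values in the Lie algebra $\fa_q$ of formal vector fields. In turn, such a connection determines a morphism from a Sullivan model of the Gelfand--Fuchs complex to differential forms. Each of the three kinds of data has a classifying space (Section \ref{sec:overview}), and there are maps over $BO_q$
\[ B\Gamma^q\longrightarrow \Balm^q\longrightarrow \BGF^q .\]
The last space is computable by real homotopy theory, and $H^*_{\rm diff}(\Gamma^q)$ injects into its cohomology. Our main result is that one can go backwards, at the price of one transverse direction.

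\begin{thm}\label{thm:main}
For every $q\geq 1$ there is a map $R$, covering $BO_q\to BO_{q+1}$, such that:
\begin{itemize}
\item[(a)] the following diagram commutes up to homotopy, where the horizontal map adds a trivial transverse line:
\[
\begin{tikzcd}
B\Gamma^q\arrow[rr]\arrow[d] & & \Balm^{q+1}\\
\BGF^q\arrow[rru,"R"'] & &
\end{tikzcd}
\]
\item[(b)] $R$ pulls back the class defined by $u\in H^*_{\rm diff}(\Gamma^{q+1})$ to the class defined by the restriction of $u$ to $H^*_{\rm diff}(\Gamma^{q})$.
\end{itemize}
The same holds for framed structures, with $H^*(\fa_{q+1})$ and $H^*(\fa_q)$ in (b).
\end{thm}

This addresses both questions. In subsection \ref{ssec:app} we deduce:
\begin{itemize}
\item {\it independence}: a class which vanishes on all almost $\Gamma^{q+1}$-structures restricts to zero in codimension $q$;
\item {\it existence}: a vector bundle of rank $q$ which satisfies Bott's condition in the sense of real homotopy theory becomes, after adding a line, the normal bundle of an almost structure, whatever the dimension of the base;
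\item {\it completeness}: Haefliger structures with homotopic Gelfand--Fuchs data become, after adding a line, concordant as almost structures.
\end{itemize}

We should say clearly what is not proved. The structures we construct are genuine in $q$ transverse directions but only formal in the last one, and we do not know whether they are concordant to Haefliger structures. So the injectivity of $\kappa^{\rm univ}$ does not follow, although for the classes above it is reduced to that concordance question (Remark \ref{rmk:final}). Also, the theorem says nothing about classes that restrict to zero in codimension $q$, such as the Godbillon--Vey class of codimension $q+1$.

The proof has two halves. In the first we let $\e\to 0$, allow chains with polynomially many simplices in $1/\e$, and ignore errors of size $O(\e^\infty)$. Discrete homology then becomes Lie algebra homology. In the second we show that one formal parameter is enough to absorb the errors. Several ideas are borrowed. The growth conditions are Colombeau's \cite{Co}. Large sums are handled as transfers are in \cite{SV}. The nilpotent approximation follows the pattern of \cite{La,Su}. Infinite juxtaposition of cycles goes back to Mather and Tsuboi \cite{Ma,Ts1}. Expressing summability as the invertibility of $1-{\rm shift}$ is a device of Clausen and Scholze \cite{CS}.

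The paper is organized as follows. Section \ref{sec:overview} describes the classifying spaces, and Section \ref{sec:asym} their asymptotic versions. Section \ref{sec:VE} contains the van Est theorem, and Section \ref{sec:errors} studies the errors. In Section \ref{sec:R} we construct $R$ and give the applications. The homological algebra of large sums is collected in the Appendix.

\section{Overview of the classifying spaces}\label{sec:overview}

\subsection{Sheaves and concordance}\label{ssec:sheaves}
For a sheaf $\cF$ of sets or groupoids on manifolds with corners, let $|\cF|$ be the realization of $n\mapsto\cF(\Delta^n)$. For $M$ without boundary, concordance classes of sections over $M$ correspond to homotopy classes of maps $M\to|\cF|$; see \cite[\S2.4 and Appendix A]{MW} and \cite{BBP}. For sheaves of pointed sets, the relative version identifies $\pi_n|\cF|$ with the concordance classes of compactly supported sections over $\R^n$, the sum being juxtaposition. (These references use the affine span $\mathbb{A}^n$ of $\Delta^n$. This makes no difference, since both simplicial objects map by weak equivalences to the diagonal of $\cF(\mathbb{A}^m\times\Delta^n)$.) For instance, the sheaf $\cZ^n$ of closed $n$-forms gives $K(\R,n)$.

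\subsection{Haefliger structures, almost structures, formal pencils}
A $1$-form $\omega$ on $M$ with values in vector fields on $\R^q$ is a connection on $M\times\R^q$. It is {\bf flat} if $d\omega+\frac12[\omega,\omega]=0$. Fiberwise diffeomorphisms $g$ act on connections by push-forward, denoted $g\cdot\omega$.

\begin{defn}
Let $\cH_q(M)$ be the set of germs along $M\times\{0\}$ of flat connections on $M\times\R^q$. Let $\cA_q(M)$ be the set of flat $\fa_q$-valued $1$-forms on $M$. Their elements are the {\bf framed Haefliger structures} and the {\bf framed almost $\Gamma^q$-structures}.
\end{defn}

The sheaf $C^\infty(-,O_q)$ acts on both, and unframed structures are obtained by gluing framed ones along this action. They are classified by the homotopy quotients
\[ B\Gamma^q\simeq|\cH_q|_{hO_q},\qquad \Balm^q:=|\cA_q|_{hO_q}.\]
For the first, this is Haefliger's description by foliated microbundles \cite{H1}. The second notion is that of \cite[\S4.2]{AC}, after restricting to the fiber over $0\in\R^q$ and reducing to $O_q$ as in \cite[\S6.4]{AC}. As for Haefliger structures, no rank condition is imposed.

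The almost structures we will produce are of a special kind.

\begin{defn}
A {\bf formal pencil} on $M$ is a pair $(x,\omega)$, where $x\in C^\infty(M)$ and $\omega=\sum_{m\ge0}\omega_m\xi^m$ is a formal series in one variable $\xi$, such that
\begin{equation}\label{eq:pencil}
d\omega+\tfrac12[\omega,\omega]=dx\wedge\partial_\xi\omega .
\end{equation}
Here the $\omega_m$ are $1$-forms on $M$ with values in vector fields on $\R^q$. They are all defined on one neighborhood of $M\times\{0\}$, which may be shrunk. We denote the resulting sheaf by $\cE_q$.
\end{defn}

Equation \eqref{eq:pencil} says that $\omega-dx\,\partial_\xi$ is flat. Hence there are $O_q$-equivariant maps
\[ \cH_q\to\cE_q\to\cA_{q+1},\]
the first one being $\omega\mapsto(0,\omega)$. Their composition adds a trivial transverse line.

\subsection{The Gelfand--Fuchs space}
Let $W$ be the Weil algebra of $\fo_q$, and $P=S(\fo_q^*)^{O_q}\subset W$ the Pontryagin algebra. The equivariant projection $\fa_q\to\fo_q$ gives DGA maps $W\to C^*(\fa_q)$ and $P\to C^*(\fa_q,O_q)$. Choose a minimal relative Sullivan model $\cM=P\otimes\Lambda V\to C^*(\fa_q,O_q)$, and put $\cM'=W\otimes_P\cM$. Let $Y_q$ be the restriction of $EU_q$ to the $2q$-skeleton of $BU_q$. We use the following classical facts \cite{H2,H4,F2}.
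\begin{itemize}
\item $P\to C^*(\fa_q,O_q)$ is a real model of $Y_q/O_q\to BO_q$.
\item $C^*(\fa_q)$ is a real model of $Y_q$, which is rationally a finite wedge of spheres of dimensions $\ge 2q+1$.
\item $H^*(\fa_q,SO_q)=S(\fo_q^*)^{SO_q}\otimes_PH^*(\fa_q,O_q)$.
\end{itemize}
By the last fact and Chevalley's theorem for $SO_q$ \cite{GHV}, the map $\cM'\to C^*(\fa_q)$ is a quasi-isomorphism. In particular $V$ has finite type and lives in degrees $\geq 2q+1$.

\begin{defn}
Let $\cK_q(M)$ be the set of DGA maps $\cM'\to\Omega^*(M)$. Such a map consists of an $\fo_q$-connection and an extension to $\cM$ of its Chern--Weil map. Gauge transformations act on the connection and fix the extension. The {\bf Gelfand--Fuchs space} is $\BGF^q:=|\cK_q|_{hO_q}$.
\end{defn}

There is an obvious equivariant map $\cA_q\to\cK_q$. A cocycle of $\cM$ defines an invariant map $\cK_q\to\cZ^n$, hence a class on $\BGF^q$. Its pull-back to an almost structure is the usual characteristic class.

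\begin{lem}\label{lem:GF}
The map $H^*(\fa_q,O_q)\to H^*(\BGF^q;\R)$ is injective. The space $|\cK_q|$ is simply connected, with $\pi_n=(V^n)^*$, and $\pi_n|\cK_q|\to H^n(\fa_q)^*$ is onto for $n>0$.
\end{lem}

\begin{proof}
On a manifold $N\simeq Y_q/O_q$, choose a connection on the tautological bundle. Its Chern--Weil map extends to a quasi-isomorphism $\cM\to\Omega^*(N)$. This gives a map $N\to\BGF^q$ detecting all the classes. The homotopy groups are computed in \cite{Su}. The last claim holds because $\Lambda V$ is the model of a wedge of spheres.
\end{proof}

\section{The asymptotic version of the classifying spaces}\label{sec:asym}

\subsection{Growth conditions}
\begin{defn}
An {\bf index set} is a sequence $S=(S_k)_{k\geq0}$ of finite sets with $|S_k|\le 2^{O(k)}$. A morphism is a germ at $k=\infty$ of a sequence of maps. A {\bf family} over $S$ is a germ at $k=\infty$ of a function on $\bigsqcup S_k$. We put $\e=2^{-k}$ on $S_k$. A family in a Fr\'echet space is
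\begin{itemize}
\item {\bf tame} if each seminorm is $O(\e^{-\theta})$ for every $\theta>0$;
\item {\bf negligible} if each seminorm is $O(\e^{N})$ for every $N$;
\item {\bf small} if it is $\e$ times a tame family;
\item {\bf moderate} if it is $\e^{-N}$ times a tame family, for some $N$.
\end{itemize}
\end{defn}

Index sets form a category $\cI$, with levelwise finite products and finite colimits, and a terminal object $1$. From now on ``presheaf'' means presheaf on $\cI$, and homotopical notions for presheaves are meant objectwise. We write $\bR$ and $\bO^*(\Delta^n)$ for the presheaves of tame families of numbers and of forms, modulo negligible ones. Multiplication by $\e$ is injective on them, and we put $\tR=\bR[1/\e]$. The Poincar\'e lemma and the contractibility of $\Omega^p(\Delta^\bullet)$ are given by continuous linear operators, so they also hold for $\bO$.

The shift $(\sigma a)_k=a_{k+1}$ comes from an autoequivalence of $\cI$, and it preserves the four growth conditions.

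\begin{rmk}[the diagonal argument]\label{rmk:diag}
Let $a_1,a_2,\dots$ be tame, respectively negligible, families, and let $\|\cdot\|_m$ be an increasing sequence of seminorms defining the topology. If $m=m(k)\to\infty$ slowly enough, then $\sum_{i\le m}\|a_i\|_m$ is at most $\e^{-1/m}$, respectively $\e^{m^2}$. Thus one may use the first $m(k)$ families at level $k$ without leaving the class. In particular:
\begin{itemize}
\item $\bR$ is $\e$-adically complete and separated;
\item for countably many negligible families $a_i$ there are integers $\ell=\e^{-m}$ such that $1/\ell$ and all the $\ell^Na_i$ are negligible.
\end{itemize}
\end{rmk}

\subsection{Chains with many terms}\label{ssec:sums}
Let $\gamma$ stand for ``tame'' or ``moderate''. Let $\cQ_\gamma$ be the additive category with the same objects as $\cI$, in which a morphism $S\to T$ is a family over $S$ of elements of $\Z[T_k]$ whose $\ell^1$-norms are $\gamma$.

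\begin{defn}
A {\bf $\gamma$-module} is an additive functor $\cQ_\gamma^{\rm op}\to\mathsf{Ab}$. The forgetful functor from $\gamma$-modules to abelian presheaves has a left adjoint, whose left derived functor we denote by $\sS_\gamma$. A map of complexes of presheaves is a {\bf $\gamma$-equivalence} if $\sS_\gamma$ turns it into a quasi-isomorphism. For simplicial presheaves $Z$ we apply this to the normalized chains $\Z[Z]$.
\end{defn}

Thus a $\gamma$-module is a presheaf in which one may add $\gamma$-many terms. Call a presheaf of sets $T$ {\bf regular} if it takes finite colimits to limits. It is then a filtered colimit of representables $T_i$. Hence $\sS_\gamma\Z[T]$ is the single module
\[ \Z_\gamma[T]:=\varinjlim\cQ_\gamma(-,T_i).\]
Its elements are families of signed sums of $\gamma$-many terms, the terms forming together a section of $T$. Such a sum vanishes if and only if its positive and negative terms can be paired so that they give the same section of $T$.

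\begin{exm}\label{exm:regular}
Tame families in a Fr\'echet space form a regular presheaf. So do tame families modulo negligible ones: the points identified in a coequalizer are joined by moderately many steps, and moderately many negligible steps make a negligible step. A subpresheaf of a regular presheaf is regular as soon as it is closed under finite disjoint unions, because surjections in $\cI$ split.
\end{exm}

\subsection{Asymptotic germs and their gauge group}\label{ssec:germs}
An {\bf asymptotic germ}, with parameters in a compact manifold $M$, is a family of smooth maps defined on $M\times\{y\in\R^q:|y|\le c\sqrt{\e}\}$. The constant $c>0$ may be decreased. The growth conditions refer to the suprema of each derivative. We use the same words for forms on $M$ with values in vector fields.

\begin{lem}\label{lem:taylor}
Taylor expansion at $y=0$ identifies tame asymptotic germs modulo negligible ones with tame formal series modulo negligible ones.
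\end{lem}

\begin{proof}
For each derivative, the Taylor remainder of order $m$ is $\e^{m/2}$ times a tame quantity. This gives injectivity. For surjectivity, truncate a series at an order $m(k)$ which tends slowly to infinity.
\end{proof}

Let $G_n$ consist of the asymptotic germs $g$ of maps to $\R^q$, with parameters in $\Delta^n$, such that $g-u$ is small for some tame family $u:\Delta^n\to O_q$. Small displacements are $o(\sqrt\e)$, so $G$ is a presheaf of simplicial groups under composition. The $g$ with $g-{\rm id}$ negligible form a normal subgroup $G^{\rm neg}$. We view $G_0$ as the subgroup of germs that do not depend on the parameters. Consider the following simplicial presheaves:
\begin{itemize}
\item $X^{t}$, the tame asymptotic germs of flat connections over $\Delta^\bullet$;
\item $X=G/G_0$, embedded in $X^t$ by $g\mapsto g\cdot0$;
\item $\bX=G/G_0G^{\rm neg}$;
\item $Z$, the small $\fa_q$-valued $1$-forms on $\Delta^\bullet$ with negligible curvature, modulo negligible forms.
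\end{itemize}
The connection $g\cdot 0$ is negligible if and only if $g\in G_0G^{\rm neg}$. So, by Lemma \ref{lem:taylor}, $\bX$ embeds in the tame $\fa_q$-valued forms modulo negligible ones. All four presheaves are regular in each degree, as in Example \ref{exm:regular}.

\begin{lem}\label{lem:small}
One has $Z\subset\bX$. The inclusions $Z\subset \bX$ and $X\subset X^t$ are moderate equivalences.
\end{lem}

\begin{proof}
Lift a simplex of $Z$ to a small asymptotic germ $\omega$. Its curvature is negligible, by Lemma \ref{lem:taylor}. Parallel transport along the rays from a vertex gives $g\in G$ such that $g^{-1}\cdot\omega$ vanishes on the radial directions. Such a connection is a radial integral of its curvature, hence it is negligible. Thus $Z\subset\bX$. The same argument shows that $X$ contains all the small simplices of $X^t$.

Now fix a bounded range of degrees, and apply barycentric subdivision $Nk$ times at level $k$. For $N$ large this turns tame $1$-forms into small ones. The subdivision operator and its standard homotopy to the identity have moderately many terms. They preserve the presheaves in question, and also the subpresheaves of small simplices. So in each case the inclusion of the small simplices is a quasi-isomorphism on $\Z_{\rm mod}[-]$.
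\end{proof}

\section{An asymptotic van Est theorem}\label{sec:VE}

Define the simplicial presheaf $\tK$ by $\tK_n=\Hom_{\rm DGA}(\cM',\bO^*(\Delta^n)[1/\e])$. The map $\cM'\to C^*(\fa_q)$ induces $\bX\to\tK$. The aim of this section is to prove:

\begin{thm}\label{thm:VE}
The map $\bX\to\tK$ is a moderate equivalence.
\end{thm}

\subsection{A nilpotent setting}
Let $\cN$ be a commutative DGA over the polynomial ring $\R[\e]$, which is free as a graded algebra on countably many generators of positive degree. Put
\[ \langle\cN\rangle_n=\Hom_{\rm DGA}(\cN,\bO^*(\Delta^n)),\qquad \cN^\vee=\Z\oplus\bigoplus_{p>0}\Hom(\cN^p,\bR),\]
all maps being $\R[\e]$-linear. Integration over simplices is a chain map $\int:\Z[\langle\cN\rangle]\to\cN^\vee$. We call $\cN$ {\bf nilpotent} if its generators are arranged in homogeneous layers $U_1,U_2,\dots$, with finitely many layers in each degree, such that $dU_j$ lies in the algebra generated by the earlier layers.

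\begin{prp}\label{prp:nilp}
If $\cN$ is nilpotent, then $\int$ is a tame equivalence. If moreover the layers are finite dimensional, then the analogous map with $\e$ inverted is a moderate equivalence.
\end{prp}

\begin{proof}
Assume first that there is one layer $U$, of degree $j$ and with basis $I$. We write $\Lambda U$ for the free algebra over $\R[\e]$. Then $K=\langle\Lambda U\rangle$ is a simplicial abelian group of type $K(\bR^I,j)$. Its reduced homology is the positive part of the free graded commutative $\Q$-algebra on $\bR^I[j]$. By Fubini's theorem, $\int$ is multiplicative for the shuffle product. So, on the homology presheaves of degree $pj$, it is a retract of the map $(\bR^I)^{\otimes p}\to\bR^{I^p}$. This map is a tame equivalence by Lemma \ref{lem:numbers}.

Next, assume the claim for $\cN$, and let $\cN'=\cN\otimes\Lambda U$ have one more layer. By the Poincar\'e lemma, $\langle\cN'\rangle\to\langle\cN\rangle$ is a principal $K$-bundle. The coaction $u\mapsto u\otimes1+1\otimes u$ makes $\cN'^\vee$ a module over $(\Lambda U)^\vee$, and $\int$ is a map of modules. Passing to bar constructions we get
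\[
\begin{tikzcd}
B(\Z[\langle\cN'\rangle],\Z[K],\Z)\arrow[r]\arrow[d] & B(\cN'^\vee,(\Lambda U)^\vee,\Z)\arrow[d]\\
\Z[\langle\cN\rangle]\arrow[r] & \cN^\vee .
\end{tikzcd}
\]
The left map is a quasi-isomorphism, as for any principal bundle. By Lemma \ref{lem:numbers}, the $i$-th term of the bar construction on the right is tame equivalent to the dual of $\cN'\otimes(\Lambda^{>0}U)^{\otimes i}$. These form the cobar resolution of $\cN$, which is finite and split exact in each internal degree. So the right map is a tame equivalence, and then so is the top one. Lemma \ref{lem:nak} gives the claim for $\cN'$.

In a bounded range of degrees only finitely many layers matter, so the first statement follows. The second is proved in the same way, using the last part of Lemma \ref{lem:numbers}.
\end{proof}

\subsection{The case of formal vector fields}
Let $C_\e$ be $\R[\e]\otimes C^*(\fa_q)$, with the differential multiplied by $\e$. Writing small forms as $\e\omega$, we have $Z=\langle C_\e\rangle$, the solutions in $\bO$ of
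\begin{equation}\label{eq:MCe}
d\omega+\tfrac{\e}{2}[\omega,\omega]=0.
\end{equation}
The algebra $C_\e$ is not nilpotent, but it can be approximated by nilpotent ones.

\begin{prp}\label{prp:smallVE}
The map $\int:\Z[Z]\to C_\e^\vee$ is a tame equivalence.
\end{prp}

\begin{proof}
We split off the common summand $\Z$ in degree $0$ throughout. For $b\geq0$, let $Z_b$ be the simplicial presheaf of solutions of \eqref{eq:MCe} in $\bO/\e^b$. Let $Z_b'$ consist of the $\fa_q$-valued forms in $\bO$ that reduce to such solutions. Then $Z'_b$ is regular in each degree. The map $Z_b'\to Z_b$ is a principal bundle with contractible group, hence a weak equivalence.

{\it Step 1: a nilpotent model for $Z_b$.} Let $\cN_b$ be the DGA which represents pairs of an $\fa_q$-valued $1$-form $\omega=\sum_{j<b}\omega_jt^j$ and $2$-form $\beta=\sum_{j<b}\beta_jt^j$ satisfying
\[ d\omega+\tfrac t2[\omega,\omega]=(t-\e)\beta,\qquad d\beta+t[\omega,\beta]=0\pmod{t^b}.\]
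These are the Maurer--Cartan equations of a DG Lie algebra. The DGA $\cN_b$ is nilpotent, with layers given by the components of $\beta_0,\omega_0,\beta_1,\omega_1,\dots$. Setting $t=\e$ in $\omega$ defines a map $C_\e\to\cN_b/\e^b$. We obtain a tower of commutative squares
\begin{equation}\label{eq:square}
\begin{tikzcd}
\Z[\langle\cN_b\rangle]\arrow[r]\arrow[d] & \cN_b^\vee\arrow[d]\\
\Z[Z_b]\arrow[r] & C_\e^\vee/\e^b .
\end{tikzcd}
\end{equation}
The top map is a tame equivalence by Proposition \ref{prp:nilp}.

The map $\langle\cN_b\rangle\to Z_b$ is a weak equivalence, by induction on $b$. Indeed, by the Bianchi identity and the Poincar\'e lemma, both towers consist of principal bundles. For the first tower, the group consists of the pairs $(\omega_b,\beta_b)$ with $d\omega_b=-\e\beta_b$. For the second, it consists of the closed $\fa_q$-valued $1$-forms in $\bO/\e$. The first group maps onto the second. The kernel is $\e\bO^1$ with values in $\fa_q$, which is contractible.

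{\it Step 2: the right vertical map.} Filter both complexes by word length. Let $D_b$ be the two-term complex $t-\e:\bR[t]/t^b\to\bR[t]/t^b$, a free resolution of $\bR/\e^b$. In word length $p$, the associated graded map is, up to a shift by $p$, a retract of a product of copies of
\[ D_b\otimes_{\bR}\cdots\otimes_{\bR}D_b\to\bR/\e^b\qquad(p\text{ factors}).\]
This is an isomorphism on $H_0$. Up to homotopy equivalence, $D_b$ is $\e^b:\bR\to\bR$, and the map $D_{2b}\to D_b$ is multiplication by $\e^b$ in degree $1$. Hence it kills the higher homology of these tensor powers. Only finitely many $p$ contribute to a given degree. So the cones of the right maps in \eqref{eq:square} form a tower whose homology is pro-zero in each degree.

{\it Step 3: passing to the limit.} By Steps 1 and 2 and Lemma \ref{lem:idem}, the cones of
\begin{equation}\label{eq:tower}
\textstyle\int:\Z_{\rm tame}[Z_b']\to C_\e^\vee/\e^b
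\end{equation}
have pro-zero homology. So \eqref{eq:tower} becomes a quasi-isomorphism after taking derived inverse limits. On the right, the limit is $C_\e^\vee$ by completeness.

On the left we have a decreasing sequence of complexes, and we use Remark \ref{rmk:diag} twice. Suppose that a chain $c$ equals, for each $b$, a chain $c_b$ with terms in $Z'_b$. At level $k$ use $c_{m(k)}$, together with the pairing which cancels $c-c_{m(k)}$, where $m(k)\to\infty$ slowly. This shows that $c\in\Z_{\rm tame}[Z]$. So the intersection is $\Z_{\rm tame}[Z]$. Next, given arbitrary chains $c_b\in\Z_{\rm tame}[Z'_b]$, put $e_b=\sum_{b\le i\le m(k)}c_i$. For $m(k)$ slow enough, $e_b\in\Z_{\rm tame}[Z'_b]$ for all $b$, and $e_b-e_{b+1}=c_b$. So $\varprojlim^1=0$.

Therefore $\Z_{\rm tame}[Z]\to C_\e^\vee$ is a quasi-isomorphism. By Lemma \ref{lem:idem}, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:VE}]
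By Lemma \ref{lem:small} we may replace $\bX$ by $Z$. The algebra $\cM'$ is nilpotent with finite dimensional layers, because $W$ is freely generated by $d\fo_q^*$ and $\fo_q^*$. By Propositions \ref{prp:nilp} and \ref{prp:smallVE}, it suffices to consider, in positive degrees, the composition
\[ C_\e^\vee\to\Hom(C^*(\fa_q),\bR)\to\Hom(\cM',\bR)\to\Hom(\cM',\tR).\]
The first map is multiplication by $\e^p$ in degree $p$. The first and third maps are moderate equivalences by Lemma \ref{lem:numbers}. The second is a quasi-isomorphism.
\end{proof}

\section{Absorbing the errors: negligible pencils}\label{sec:errors}

\subsection{The fibration over $\bX$}
Let $F_n$ consist of the families of formal pencils $(x,\omega)$ on $\Delta^n$ in which $x$ is negligible and each $\omega_m$ is a negligible asymptotic germ. The constant $c$ in the radius, and the range of $k$, are the same for all $m$. For fixed $S$, the same definition applied locally gives a sheaf on manifolds. So $\pi_nF(S)$ is described as in subsection \ref{ssec:sheaves}.

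Gauge transformations independent of $\xi$ preserve \eqref{eq:pencil}, and $G_0G^{\rm neg}$ preserves $F$. Put
\[ E:=G\times_{G_0G^{\rm neg}}F .\]
This is the presheaf of pencils which are negligibly close to some $(0,g\cdot0)$. It contains $X$, and $E\to\bX$ is a fiber bundle with fiber $F$. A loop in $\bX$ is a path in $G$ from the identity to some $a\in G_0$, and its monodromy is the action of $a$.

\subsection{The homotopy groups of the fiber}
\begin{prp}\label{prp:F}
The presheaf $F$ has the following properties.
\begin{itemize}
\item[(i)] $F$ is simply connected. So is the space $|\cE_q|$.
\item[(ii)] Each $\pi_nF$ is a moderate module.
\item[(iii)] $\pi_1\bX$ acts trivially on $\pi_nF$. So do the positive dilations of $\R^q$.
\item[(iv)] $1-\sigma$ is bijective on $\pi_nF(1)$.
\end{itemize}
\end{prp}

\begin{proof}
(i) A pencil with $\omega=0$ is contracted by scaling $x$. In particular $F$ is connected. A loop is a compactly supported pair $(x(t),\sum a_m(t)\xi^m\,dt)$. Choose a negligible $\delta>0$ such that all the $\delta^{-N}a_m$ are negligible. Let $\chi$ be a cut-off function supported in $(-1,1)$ and equal to $1$ near $0$. As in Borel's lemma, put
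\[ a(t,\xi)=\sum_m\chi(\xi/\delta_m)\,a_m(t)\,\xi^m .\]
For $m\le m(k)$ take $\delta_m=\delta$. For $m>m(k)$ take $\delta_m\le\delta$ so small that the $m$-th term has $C^{m-1}$-norm at most $2^{-m}\e^k$. If $m(k)\to\infty$ slowly, then $a$ is smooth and negligible.

Let $\rho(t)$ have compact support and equal $1$ on the support of the loop. For $r\in[0,1]$, consider the function $x+r\delta\rho$ and the Taylor series in $\xi$ of $a(t,\xi+r\delta\rho(t))\,dt$. This pair satisfies \eqref{eq:pencil} in the variables $(t,r)$, and its form vanishes at $r=1$. So the loop is null-concordant. The same argument, without the estimates, applies to $\cE_q$.

\smallskip
(ii) Let $n\ge2$, and represent classes by pencils supported in the unit cube. To add $m$ of them, squeeze them into $m$ consecutive slabs in the direction $t_1$. Each seminorm grows by at most a power of $m$. So the result is negligible when $m$ is moderate.

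The order of the slabs does not matter. Indeed, one can shrink the pieces in the direction $t_2$ so that they lie at different heights, slide them in the direction $t_1$, and expand them again. The derivatives of this concordance are also bounded by powers of $m$. In the same way, a sum of sums is concordant to the total sum. Thus non-negative matrices act on $\pi_nF$, additively and functorially. Taking differences gives the action of $\cQ_{\rm mod}$.

\smallskip
(iii) An element of $G_0^{\rm neg}$ is joined to the identity by the linear path in $G^{\rm neg}$. Since $F$ is simply connected, it acts trivially on $\pi_nF$.

Now let $v$ be a small vector field, or a bounded family in $\fo_q$, or a constant multiple of the Euler field. The maps $a_r=\exp(rv)$, $0\le r\le1$, act on $F$ with uniformly tame bounds. Given $z$ representing a class in $\pi_nF(S)$, choose integers $\ell$ such that $1/\ell$ and all the $\ell^Nz$ are negligible. The row of slabs
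\[ w=\big(z\ \big|\ a_{1/\ell}z\ \big|\ \cdots\ \big|\ a_{(\ell-1)/\ell}z\big)\]
is then negligible, and so are the concordances which move or stretch its slabs. Let $w'$ be the row without its first entry. Then
\[ [w]=[z]+[w'],\qquad [a_{1/\ell}w]=[w']+[a_1z].\]
But $a_{1/\ell}\in G^{\rm neg}_0$, so the left hand sides agree. Hence $[a_1z]=[z]$.

This covers the dilations. The endpoint of a path in $G$ from the identity has the form $ub$, with $u$ a family in $SO_q$ and $b-{\rm id}$ small. Here $u$ is the exponential of a bounded family. Moreover, $b=\exp v$ modulo $G^{\rm neg}_0$ for some small $v$. Indeed, if $b-\exp v$ is $\e^m$ times a tame germ, then replacing $v$ by $v+(b-\exp v)$ raises $m$ by one. This process converges modulo negligible germs, by Lemma \ref{lem:taylor} and the completeness of $\bR$.

\smallskip
(iv) Let $\lambda$ be the dilation by $\sqrt2$, and put $\tau=\lambda\sigma$. By (iii) it suffices to invert $1-\tau$. Let $z=(z_k)$ be supported in the unit cube. For each $i\ge0$, the pencil $\lambda^iz_{k+i}$ is defined on the same ball in $\R^q$ as $z_k$. Define $(Tz)_k$ by placing it in the slab $2^{-i-1}\le t_1\le2^{-i}$, for all $i$, and extending by zero.

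For $x$ and for each coefficient $\omega_m$, the $C^r$-norm of the $i$-th piece is at most $C_r^{i+1}$ times the corresponding norm of $z_{k+i}$. Since $z$ is negligible, $Tz$ is smooth across $t_1=0$, satisfies \eqref{eq:pencil}, and is negligible. The construction also applies to concordances, so $T$ acts on $\pi_nF(1)$. It is additive, as one sees by juxtaposing in the direction $t_2$. It commutes with $\tau$, and $T=1+\tau T$. Hence $T$ is the inverse of $1-\tau$.
\end{proof}

\begin{rmk}
Part (iv) is the reason for working with almost structures. Even if all the $z_k$ come from genuine foliations, the pieces of $Tz$ have no common domain in the variable $\xi$.
\end{rmk}

\section{The realization map}\label{sec:R}

\subsection{The construction}
Let $L$ be the localization of simplicial presheaves at the moderate equivalences (Lemma \ref{lem:loc}). For a simplicial presheaf $T$ compatible with the shift, let $T^\sigma$ be the space of homotopy fixed points of $\sigma$ on $T(1)$. When $T(1)$ is simply connected, the homotopy groups of $T^\sigma$ are built from the kernels and cokernels of $1-\sigma$ on $\pi_*T(1)$.

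\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ be the singular complex of $|\cE_q|$. Let $Y^\infty$ be the presheaf of all families of simplices of $Y$, with no growth condition. Passing to the germ at $y=0$ of each member gives $E\to Y^\infty$. We have a commutative diagram
\begin{equation}\label{eq:big}
\begin{tikzcd}
X\arrow[r]\arrow[d] & E\arrow[d]\\
X^t\arrow[r] & \tK\times Y^\infty .
\end{tikzcd}
\end{equation}
It is compatible with the shift, and with the action of the simplicial group $C^\infty(\Delta^\bullet,O_q)$ by constant families. The functor $L$ commutes with the shift. So all the maps and homotopies below are $O_q$-equivariant, in the homotopy coherent sense. We need two observations.

First, $Y^\infty$ is simply connected, and its homotopy presheaves consist of all families in $\pi_nY$. These are moderate modules, so $Y^\infty$ is local. On germs of sequences in an abelian group, $1-\sigma$ is onto and its kernel consists of the constants. Hence the constant families give a weak equivalence $Y\to(Y^\infty)^\sigma$.

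Second, $\tK$ is simply connected with homotopy presheaves $(V^n)^*\otimes\tR$, so it is local. By Theorem \ref{thm:VE}, Proposition \ref{prp:F}(i)--(iii) and Lemma \ref{lem:loc}, the homotopy fiber of $LE\to\tK$ is $F$. By Proposition \ref{prp:F}(iv), the map $(LE)^\sigma\to\tK^\sigma$ has contractible homotopy fibers.

We can now define
\[ R:\ |\cK_q|\longrightarrow\tK^\sigma\xleftarrow{\ \simeq\ }(LE)^\sigma\longrightarrow(Y^\infty)^\sigma\xleftarrow{\ \simeq\ }Y,\]
where the first map takes constant families. Composing with $\cE_q\to\cA_{q+1}$ gives the framed version of $R$. Passing to homotopy quotients gives the unframed one.

For (a), constant families give a map $|\cH_q|\to(X^t)^\sigma$. By Lemma \ref{lem:small}, we have $LX^t\simeq LX$, and so we obtain a map $|\cH_q|\to(LE)^\sigma$. By \eqref{eq:big}, its composition to $\tK^\sigma$ is induced by $\cH_q\to\cK_q$, and its composition to $(Y^\infty)^\sigma$ is induced by $\cH_q\to\cE_q$. This proves (a).

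For (b), let $c$ be a cocycle of degree $n>0$ in $C^*(\fa_{q+1},O_{q+1})$. Let $c'\in\cM$ be a cocycle representing its restriction. Let $\cZ^{\rm mod}$ be the simplicial presheaf of moderate families of closed $n$-forms, $\widetilde\cZ$ its quotient by the negligible ones, and $\cZ^\infty$ the presheaf of all families. The three are local. In each case $1-\sigma$ is onto on $\pi_n$, with kernel $\R$. So the constant families identify their homotopy fixed points with $K(\R,n)$.

Evaluating $c$ on $\omega-dx\,\partial_\xi$ gives the middle vertical map in
\[
\begin{tikzcd}
\tK\arrow[d,"c'"'] & E\arrow[l]\arrow[r]\arrow[d,"c"] & Y^\infty\arrow[d,"c"]\\
\widetilde\cZ & \cZ^{\rm mod}\arrow[l]\arrow[r] & \cZ^\infty .
\end{tikzcd}
\]
The right square commutes. Modulo negligible forms, $c(\omega-dx\,\partial_\xi)$ equals $c(\omega_0)$. So the left square commutes up to the homotopy given by a primitive, in $C^*(\fa_q,O_q)$, of the difference of the two cocycles. Applying $L$ and taking homotopy fixed points, we get $c\circ R\simeq c'$. The framed case is the same, with cocycles of $C^*(\fa_{q+1})$ and $\cM'$, and without equivariance.
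\end{proof}

\subsection{Applications}\label{ssec:app}

\begin{cor}[independence]\label{cor:ind}
Let $u\in H^*_{\rm diff}(\Gamma^{q+1})$ have non-zero restriction to $H^*_{\rm diff}(\Gamma^q)$. Then $u$ is non-zero on some almost $\Gamma^{q+1}$-structure on a closed manifold. Moreover, for $n>0$, any linear functional on $H^n(\fa_{q+1})$ that factors through $H^n(\fa_q)$ is given by the characteristic numbers of a framed almost $\Gamma^{q+1}$-structure on $S^n$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:main}(b) with Lemma \ref{lem:GF} and subsection \ref{ssec:sheaves}. For the first statement, use also that real homology is spanned by closed oriented manifolds.
\end{proof}

\begin{exm}
Consider the Vey basis $h_Ic_J$ in codimension $q+1$, framed or not \cite{F2,Hu}. The elements with $\deg c_J\le 2q$ and $q+1\notin I$ restrict to distinct elements of the Vey basis in codimension $q$. So all of them are linearly independent on almost structures. They include the Pontryagin monomials of degree $\le2q$, and classes with odd indices such as $h_3c_3$ for $q=3$. In the framed case, for $q\ge2$, they include the $2^{q-2}$ classes $h_2h_Ic_q$ with $I\subset\{3,\dots,q\}$.
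\end{exm}

Say that a Euclidean bundle $\nu\to M$ of rank $q$ satisfies the {\bf homotopical Bott condition} if its Chern--Weil map $P\to\Omega^*(M)$ extends to $\cM$. Since $P\to\cM$ is a cofibration, this does not depend on the connection. The normal bundle of any almost $\Gamma^q$-structure satisfies this condition. Conversely:

\begin{cor}[existence]
If $\nu$ satisfies the homotopical Bott condition, then $\nu\oplus\R$ is the normal bundle of an almost $\Gamma^{q+1}$-structure. This applies, on a manifold of any dimension, to every $\nu$ whose real Pontryagin classes vanish.
\end{cor}

\begin{proof}
An extension defines a map $M\to\BGF^q$, which we compose with $R$. If the Pontryagin classes vanish, the Chern--Weil map is homotopic to the augmentation, which extends to $\cM$.
\end{proof}

\begin{cor}[completeness]
Two Haefliger structures of codimension $q$ with homotopic maps to $\BGF^q$ become concordant as almost $\Gamma^{q+1}$-structures. For any prime $p$, the image of $H^*(\Balm^{q+1};\mathbb{F}_p)$ in $H^*(B\Gamma^q;\mathbb{F}_p)$ consists of characteristic classes of the normal bundle.
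\end{cor}

\begin{proof}
Both statements follow from Theorem \ref{thm:main}(a). For the second, note that $|\cK_q|$ has the mod $p$ homology of a point, by Lemma \ref{lem:GF}.
\end{proof}

\begin{rmk}\label{rmk:final}
For $u$ as in Corollary \ref{cor:ind}, we obtain a dichotomy. Either $\kappa^{\rm univ}(u)\neq0$, or $u$ detects an almost $\Gamma^{q+1}$-structure on a closed manifold that is not concordant to any Haefliger structure. The second alternative is the phenomenon envisaged in \cite[Remark 6.4]{AC}. The Frobenius theorem does not exclude it, because our structures are not of maximal rank. We do not know which alternative holds.
\end{rmk}

\appendix
\section{Presheaves with large sums}

\subsection{Formal properties}\label{ssec:formal}
The functor $\sS_\gamma$ preserves homotopy colimits and does not decrease connectivity. The functor $\cI\to\cQ_\gamma$ is symmetric monoidal for the product of index sets. So $\sS_\gamma$ takes the objectwise derived tensor product to the derived Day convolution. It follows that $\gamma$-equivalences are stable under derived tensor products. It also follows that, if $\sS_\gamma D$ has no homology below degree $a$ and $D'$ has none below degree $b$, then $\sS_\gamma(D\otimes^{\mathbb L} D')$ has none below degree $a+b$. Finally, $\sS_{\rm mod}$ factors through $\sS_{\rm tame}$, so tame equivalences are moderate equivalences.

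\begin{lem}\label{lem:nak}
Let $A\to A'$ be a map of presheaves of augmented chain algebras which equal $\Z$ in degree $0$. Let $D\to D'$ be a compatible map of modules. Assume that all four are non-negatively graded and torsion free. If $A\to A'$ and $B(D,A,\Z)\to B(D',A',\Z)$ are $\gamma$-equivalences, then so is $D\to D'$.
\end{lem}

\begin{proof}
By the bar filtration, $B(D',A,\Z)\to B(D',A',\Z)$ is a $\gamma$-equivalence. So the cone $C$ of $D\to D'$ satisfies $\sS_\gamma B(C,A,\Z)\simeq0$. The quotient $B(C,A,\Z)/C$ is filtered by the complexes $C\otimes(A_{>0}[1])^{\otimes i}$, $i\geq1$. If $\sS_\gamma C$ had a first non-zero homology in degree $n$, then $\sS_\gamma$ of this quotient would have none below degree $n+2$. This contradicts the long exact sequence.
\end{proof}

\begin{lem}\label{lem:idem}
If $D$ is a bounded below complex of $\Q$-linear $\gamma$-modules, then the counit $\sS_\gamma D\to D$ is a quasi-isomorphism.
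\end{lem}

\begin{proof}
Taking resolutions, we may assume $D=A\otimes\Q$, where $A=\Z_\gamma[T]$ for an index set $T$. The nerve $BA$ is regular in each degree. So $\sS_\gamma\Z[BA]$ consists of the families of bar chains of the groups $\Z^{T_k}$ for which the number of terms and the $\ell^1$-norms of the entries are $\gamma$.

Compare the bar resolution with the cubical chain complex of $\R^{T_k}$. The coordinatewise contraction of the latter sends a cube based at $a$ to at most $\|a\|_1$ cubes, based at points of norm at most $\|a\|_1$. The bar resolution is contracted by coning. The comparison maps and homotopies built inductively from these contractions therefore satisfy, in each degree, polynomial bounds independent of $|T_k|$. So $H_p\sS_\gamma\Z[BA]$ consists of the families in $\Lambda^p\Z^{T_k}$ whose norms are $\gamma$. The endomorphism $2$ of $A$ acts on it by $2^p$.

On the other hand, the homology presheaves of $\Q[BA]$ are the $\Lambda^pD$, on which the same endomorphism acts by $2^p$. Taking the part with eigenvalue $2$ in the hyperhomology spectral sequence gives $\sS_\gamma D\simeq D$.
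\end{proof}

\subsection{Asymptotic numbers}
\begin{lem}\label{lem:numbers}
Let $I$ and $I'$ be countable sets.
\begin{itemize}
\item[(i)] The product map $\bR^I\otimes_\Z\bR^{I'}\to\bR^{I\times I'}$ is a tame equivalence.
\item[(ii)] Multiplication by $\e$ on $\bR^I$ is a moderate equivalence.
\end{itemize}
Consequently $\bR\to\tR$ and $\tR\otimes_\Z\tR\to\tR$ are moderate equivalences.
\end{lem}

\begin{proof}
Consider families of Laurent polynomials in $\Z[t^{\pm1}]$ with tame $\ell^1$-norm, whose exponents $j$ have $|j|$ and $2^{-j}$ uniformly tame. Let $\cL$ be their quotient by those in which the lowest exponent satisfies $j/k\to\infty$. We claim that evaluation at $t=1/2$ gives an exact sequence
\begin{equation}\label{eq:binary}
0\to\cL\xrightarrow{1-2t}\cL\to\bR\to0 .
\end{equation}
Injectivity is seen on the lowest exponent. Surjectivity follows from binary expansion to $k^2$ places. If $f(1/2)$ is negligible, we may subtract its finite binary expansion and assume $f(1/2)=0$. Then $f=(1-2t)g$, where $g$ has the integer coefficients
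\[ g_j=\sum_{i\le j}2^{j-i}f_i=-\sum_{i>j}2^{j-i}f_i .\]
So $\|g\|_1\le\|f\|_1$, which proves the claim.

Assume $I\subset\mathbb{N}$. Let $T$ be the presheaf of families of monomials $t^je_i$, with $i\in I$ and with $|j|$ and $2^{-j}$ tame. Let $T^0\subset T$ be defined by $i+j/k\to\infty$. Both are regular. By Remark \ref{rmk:diag}, $\Z_{\rm tame}[T]/\Z_{\rm tame}[T^0]=\cL^I$. Let $D_I$ be the cone of $1-2t$ on $\Q[T]/\Q[T^0]$. By \eqref{eq:binary} and Lemma \ref{lem:idem}, the evaluation $D_I\to\bR^I$ is a tame equivalence.

(i) In the same way, $\sS_{\rm tame}(D_I\otimes D_{I'})$ is the Koszul complex of $(1-2t,1-2t')$ on $\cL_2^{I\times I'}\otimes\Q$. Here $\cL_2$ is defined like $\cL$, with two variables, and modulo the polynomials whose lowest total degree divided by $k$ tends to infinity. We may replace the pair by $(1-2t,t-t')$. Multiplication by $t-t'$ is injective on $\cL_2$, as one sees on the lowest total degree. Its cokernel is $\cL$, because $(f(t,t')-f(t,t))/(t-t')$ satisfies the same growth conditions as $f$. By \eqref{eq:binary}, the Koszul complex resolves $\bR^{I\times I'}$. Now apply Lemma \ref{lem:idem}.

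(ii) Multiplication by $\e$ lifts to multiplication by $t^k$ on $D_I$. On $\sS_{\rm mod}D_I$ we may also multiply by $2^k$. The operator $\sum_{i<k}(2t)^i$ is a homotopy between $2^kt^k$ and the identity. So $t^k$ is invertible in homology.

The last statement follows by writing $\tR$ as the colimit of $\bR$ along $\e$.
\end{proof}

\subsection{Localization}
\begin{lem}\label{lem:loc}
The $\infty$-category of presheaves of spaces on $\cI$ has a localization $L$ at the moderate equivalences. It has the following properties.
\begin{itemize}
\item[(i)] A pointed, simply connected presheaf whose homotopy presheaves are moderate modules is local.
\item[(ii)] Let $F\to E\to B$ be a fiber sequence of pointed connected presheaves. Assume that $F$ is as in (i) and that $\pi_1B$ acts trivially on $\pi_*F$. If $B\to B'$ is a moderate equivalence to a connected local presheaf, then the homotopy fiber of $LE\to B'$ is $F$.
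\end{itemize}
\end{lem}

\begin{proof}
The moderate equivalences are the maps inverted by a colimit preserving functor between presentable $\infty$-categories. So $L$ exists by \cite[5.5.4.15 and 5.5.4.16]{Lu}. If $A$ is a moderate module, then $K(A,n)$ is local by adjunction. Local objects are closed under homotopy limits, so (i) follows from the Postnikov tower.

For (ii), let $E\to\cdots\to E_2\to E_1=B$ be the Moore--Postnikov tower. Since the action is trivial, $E_j$ is the homotopy fiber of a map $E_{j-1}\to K(\pi_jF,j+1)$. This map is natural, being obtained by truncating the cofiber of $E_j\to E_{j-1}$. Start with $E_1'=B'$, and assume that $E_{j-1}\to E'_{j-1}$ is a moderate equivalence to a local presheaf. The classifying map then extends to $E'_{j-1}$, and we let $E_j'$ be the homotopy fiber of the extension. It is local. The map $E_j\to E_j'$ is a map of principal $K(\pi_jF,j)$-bundles over a moderate equivalence. So it is a moderate equivalence, by Lemma \ref{lem:nak}.

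The homotopy limit $E'$ of the $E'_j$ is local, and its fiber over $B'$ is $F$. The maps $E\to E_j$ and $E'\to E'_j$ become arbitrarily highly connected. Hence $E\to E'$ is a moderate equivalence, and $E'=LE$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} L. Accornero and M. Crainic, \emph{Haefliger's differentiable cohomology}, J. Noncommut. Geom. 19 (2025), 679--764.
\bibitem{BR} I. N. Bernstein and B. I. Rosenfeld, \emph{Homogeneous spaces of infinite-dimensional Lie algebras and characteristic classes of foliations}, Russian Math. Surveys 28 (1973).
\bibitem{BBP} D. Berwick-Evans, P. Boavida de Brito and D. Pavlov, \emph{Classifying spaces of infinity-sheaves}, Algebr. Geom. Topol. 24 (2024).
\bibitem{BH} R. Bott and A. Haefliger, \emph{On characteristic classes of $\Gamma$-foliations}, Bull. Amer. Math. Soc. 78 (1972), 1039--1044.
\bibitem{BSz} E. H. Brown and R. H. Szczarba, \emph{Continuous cohomology and real homotopy type}, Trans. Amer. Math. Soc. 311 (1989), 57--106.
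\bibitem{CS} D. Clausen and P. Scholze, \emph{Analytic stacks}, lecture course, IH\'ES and Bonn, 2023--24.
\bibitem{Co} J. F. Colombeau, \emph{New generalized functions and multiplication of distributions}, North-Holland, 1984.
\bibitem{F1} D. B. Fuchs, \emph{Non-trivialit\'e des classes caract\'eristiques de $\mathfrak{g}$-structures. Applications aux classes caract\'eristiques de feuilletages}, C. R. Acad. Sci. Paris 284 (1977).
\bibitem{F2} D. B. Fuks, \emph{Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, 1986.
\bibitem{GHV} W. Greub, S. Halperin and R. Vanstone, \emph{Connections, curvature, and cohomology}, vol. III, Academic Press, 1976.
\bibitem{H1} A. Haefliger, \emph{Homotopy and integrability}, in: Manifolds--Amsterdam 1970, Lecture Notes in Math. 197, Springer, 1971.
\bibitem{H2} A. Haefliger, \emph{Sur les classes caract\'eristiques des feuilletages}, S\'eminaire Bourbaki 1971/72, exp. 412, 239--260.
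\bibitem{H4} A. Haefliger, \emph{Sur la cohomologie de l'alg\`ebre de Lie des champs de vecteurs}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976).
\bibitem{H3} A. Haefliger, \emph{Differentiable cohomology}, in: Differential topology (C.I.M.E., Varenna, 1976), Liguori, 1979.
\bibitem{He} J. L. Heitsch, \emph{Independent variation of secondary classes}, Ann. of Math. 108 (1978).
\bibitem{Hu} S. Hurder, \emph{Rigid secondary characteristic classes}, arXiv:2403.09371.
\bibitem{KT} F. W. Kamber and P. Tondeur, \emph{Foliated bundles and characteristic classes}, Lecture Notes in Math. 493, Springer, 1975.
\bibitem{La} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).
\bibitem{Lu} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton, 2009.
\bibitem{MW} I. Madsen and M. Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007).
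\bibitem{Ma} J. N. Mather, \emph{The vanishing of the homology of certain groups of homeomorphisms}, Topology 10 (1971).
\bibitem{Na} S. Nariman, \emph{The van Est isomorphism for diffeomorphism groups as homotopy descent}, arXiv:2612.10479.
\bibitem{Su} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).
\bibitem{SV} A. Suslin and V. Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996).
\bibitem{Th} W. Thurston, \emph{Noncobordant foliations of $S^3$}, Bull. Amer. Math. Soc. 78 (1972).
\bibitem{Ts1} T. Tsuboi, \emph{On the foliated products of class $C^1$}, Ann. of Math. 130 (1989).
\bibitem{Ts2} T. Tsuboi, \emph{A characterization of the Godbillon--Vey invariant}, Sugaku Expositions 8 (1995).
\end{thebibliography}

\end{document}
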